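\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\otp}{otp}
\newcommand{\spec}{\operatorname{spec}(\mathrm{MCG})}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Good projective witnesses for the whole spectrum}
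\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prescribe the set of cardinalities of maximal cofinitary groups in a cofinality preserving extension of $L$, in such a way that each of these cardinalities is attained by a group of optimal projective complexity. The set may be any set of uncountable cardinals which has a maximum and is closed under singular limits and under successors of its members of countable cofinality. In particular, a parameter-free $\Pi^1_2$ maximal cofinitary group of size $\mathfrak a_g$ is consistent with every possible pair of values of $\mathfrak a_g$ and $\mathfrak c$, including $\mathfrak a_g=\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

A group of permutations of $\omega$ is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. It is a \emph{maximal cofinitary group} (MCG) if no larger group of permutations is cofinitary. This paper concerns the interaction between the size of such a group and its definability.

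\medskip

Write $\spec$ for the set of cardinalities of MCGs and $\mathfrak a_g$ for its minimum. Brendle, Spinas and Zhang \cite{BSZ} proved that $\operatorname{non}(\mathcal M)\le\mathfrak a_g$, and hence that $\mathfrak b\le\mathfrak a_g$. In analogy with a theorem of Blass \cite{Blass} on mad families, they also realized many sets containing $\aleph_1$ as $\spec$. Fischer and T\"ornquist \cite{FT} showed that $\mathfrak a_g$ can have countable cofinality. These results do not address definability.

On the side of definability, Kastermans \cite{K} constructed a $\Pi^1_1$ MCG in $L$, and proved that no MCG is eventually bounded by a single function. Fischer, Schrittesser and T\"ornquist \cite{FST} found a $\Pi^1_1$ MCG in $L$ which stays maximal after Cohen forcing. Horowitz and Shelah \cite{HS} constructed a Borel MCG, which necessarily has size $\mathfrak c$. The following terminology comes from \cite{FFST}.

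\begin{definition}
A \emph{witness} to $\mu\in\spec$ is an MCG of size $\mu$. It is a \emph{good projective witness} if it is projective and no witness to $\mu$ lies lower in the projective hierarchy.
\end{definition}

An uncountable $\mathbf\Sigma^1_2$ set has size $\aleph_1$ or $\mathfrak c$, so for $\aleph_1<\mu<\mathfrak c$ one cannot do better than $\Pi^1_2$. Fischer, Friedman, Schrittesser and T\"ornquist \cite{FFST} attained this bound. For $2\le M<N<\omega$ they forced $\mathfrak a_g=\mathfrak b=\mathfrak d=\aleph_M<\mathfrak c=\aleph_N$ together with a $\Pi^1_2$ witness to $\aleph_M$. They remark, without proof, that Jensen coding would allow values beyond $\aleph_\omega$. Their construction treats one value of the spectrum, which equals $\mathfrak b$ and is therefore regular. Fischer and Millhouse \cite{FM} took up the problem of finding optimal witnesses to all values of a spectrum at once, and solved it for mad families and the spectrum $\{\aleph_1,\aleph_2\}$.

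\medskip

We first remove all restrictions on $\mathfrak a_g$ and $\mathfrak c$. Throughout, $\Pi^1_n$ is the lightface class, and $\mathbf\Pi^1_n$ allows a real parameter.

\begin{theorem}\label{t.pair}
In $L$, let $\kappa\le\lambda$ be uncountable cardinals with $\cf\lambda>\omega$. In some cofinality preserving generic extension of $L$ we have $\mathfrak a_g=\kappa$ and $\mathfrak c=\lambda$, and there is a $\Pi^1_2$ MCG of size $\kappa$.
\end{theorem}

This follows from a theorem about the entire spectrum.

\begin{definition}
A set $C$ of uncountable cardinals is \emph{admissible} if it has a maximum, contains each of its limit points that is singular, and contains $\mu^+$ whenever it contains a cardinal $\mu$ of countable cofinality.
\end{definition}

\begin{theorem}\label{t.main}
In $L$, let $C$ be admissible, let $C_0\subseteq C$ be countable, and let $\theta$ be a regular cardinal with $\theta=\min C$ or $\aleph_2\le\theta<\min C$. In some cofinality preserving generic extension of $L$:
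\begin{enumerate}[\upshape(1)]
\item $\spec=C$ and $\mathfrak c=\max C$;
\item each $\mu\in C$ has a $\mathbf\Pi^1_2$ witness, and each $\mu\in C_0$ has a $\Pi^1_2$ witness;
\item $\mathfrak b=\mathfrak d=\theta$, and no $\mu<\mathfrak c$ has a $\mathbf\Sigma^1_2$ witness.
\end{enumerate}
In particular, every value of the spectrum has a good projective witness.
\end{theorem}

The theorem of \cite{FFST} is the case $C=C_0=\{\aleph_M,\aleph_N\}$, $\theta=\aleph_M$. For Theorem~\ref{t.pair}, take $C=C_0=\{\kappa,\lambda\}$, with $\kappa^+$ added if $\cf\kappa=\omega$. When $\aleph_1\in C$, we can trade (3) for a simpler witness to $\aleph_1$.

\begin{theorem}\label{t.coanalytic}
In $L$, let $C$ be admissible with $\aleph_1\in C$, and let $C_0\subseteq C$ be countable. Some cofinality preserving generic extension of $L$ satisfies {\upshape(1)} and {\upshape(2)} and has a $\Pi^1_1$ witness to $\aleph_1$.
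\end{theorem}

\begin{remark}
The hypotheses of Theorem~\ref{t.pair} are necessary. So is the countability of $C_0$, as there are only countably many $\Pi^1_2$ sets. We do not prove that admissibility is necessary; see Section~\ref{s.questions}.
\end{remark}

The proof has three ingredients.
\begin{enumerate}
\item The groups are added by the product form \cite{FT} of Zhang's forcing \cite{Zhang}, equipped with a coding device. From \cite{FFST} we take the idea that each group element should code the non-stationarity of sets selected by its own graph, and that nothing else should be coded by accident.
\item All our stationary sets are subsets of $\omega_1$, however large the groups are. They are read off from a $\diamondsuit$-sequence using generic subsets of $\omega_1$ as addresses, so no coding from higher cardinals is needed. Generic subsets of $\omega_1$ play a related role as ``coding areas'' in the work of Hoffelner \cite{Hof}.
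\item Unwanted values are excluded by an isomorphism of names argument, as in \cite{Blass,ShSp}. Below $\min C$ this uses Shelah's method of iteration along a template \cite{Shelah}, as developed by Brendle \cite{Brendle}. Our template is modelled on theirs. It uses global square to handle all cofinalities of $\min C$ at once.
\end{enumerate}

\subsection*{Structure of the paper}
The group forcing is the subject of Section~\ref{s.groups}, and the model is built in Section~\ref{s.construction}. In Section~\ref{s.definability} we show that the groups are maximal and definable. Theorems~\ref{t.main} and~\ref{t.coanalytic} are proved in Sections~\ref{s.spectrum} and~\ref{s.coanalytic}. We end with some questions.

\section{Adding many self-coding groups at once}\label{s.groups}

In this section we work over an arbitrary ground model $V$, with the following data.
\begin{itemize}
\item A set $I$ of \emph{letters}, partitioned into \emph{colours} $I_c$. A \emph{word} is an element of the free group on $I$, written in reduced form. We let $W$ be the set of nonempty words whose letters all have the same colour.
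\item A family $\la A_\iota:\iota\in\Xi\ra$ of infinite subsets of $\omega$, none of which is almost contained in a finite union of the others.
\item Sets $Y^w_k\subseteq\Xi$, for $w\in W$ and $k\in\omega^2$.
\end{itemize}

\subsection{The forcing}
A \emph{graph} is a family $s=\la s_i:i\in I\ra$ of partial injections on $\omega$. We view $(n,m)\in s_i$ as an edge with label $i$, and call the endpoints of edges \emph{vertices}. Substituting $s_i$ for $i$ in a word $w$ gives a partial injection $w[s]\subseteq\omega^2$. Thus $w[s](n)=m$ means that a path labelled $w$ leads from $n$ to $m$. For a partial injection $g$, let $\fix(g)$ be its set of fixed points and let
\[
\cd(g)=\{j\in\omega: g(3j+1)=3j+2\}.
\]
Multiples of $3$ play no part in this code, and we call them \emph{neutral}.

\begin{definition}
A condition of $\QQ$ is a pair $b=(s,F)$, where $s$ is a graph with finitely many edges and $F$ is a finite set of \emph{promises}. A promise is either
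\begin{itemize}
\item a cyclically reduced word $w\in W$, or
\item a pair $(w,\iota)$ such that $w\in W$ and $\iota\in Y^w_k$ for some $k\in w[s]$.
\end{itemize}
In both cases we call $w$ a \emph{promised word}. A graph $s'$ \emph{respects} $b$ if $s'\supseteq s$, $\fix(w[s'])=\fix(w[s])$ for all $w\in F$, and
\[
\cd(w[s'])\cap A_\iota=\cd(w[s])\cap A_\iota\quad\text{for all }(w,\iota)\in F.
\]
We let $(s',F')\le b$ if $s'$ respects $b$ and $F'\supseteq F$.
\end{definition}

For $J\subseteq I$, let $\QQ_J$ consist of the conditions which mention only letters from $J$. Let $b\rest J\in\QQ_J$ be obtained from $b$ by deleting all edges and promises which mention other letters.

\begin{prop}\label{p.groups}
Let $G$ be $\QQ$-generic, let $\bar x=\la x_i:i\in I\ra$ be the union of the graphs in $G$, and let $J\subseteq I$ belong to $V$.
\begin{enumerate}[\upshape(I)]
\item $\QQ$ is Knaster and $\QQ_J$ is a complete suborder. A condition of $\QQ_J$ is in $G$ if and only if $\bar x\rest J$ respects it.
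\item The map $w\mapsto w[\bar x]$ embeds the free group on $I$ into $S_\infty$, and each group $\cG_c=\la x_i:i\in I_c\ra$ is cofinitary.
\item For $w\in W$, the set $\cd(w[\bar x])\cap A_\iota$ is finite if and only if $\iota\in Y^w_k$ for some $k\in w[\bar x]$.
\item Suppose that $G$ is generic for the quotient $\QQ/(G\cap\QQ_J)$ over a model $N\supseteq V[G\cap\QQ_J]$, and that $I_c\not\subseteq J$. Then each permutation in $N$ agrees infinitely often with some element of $\cG_c$.
\end{enumerate}
\end{prop}

\subsection{Extending conditions}
The proof rests on two lemmas.

\begin{lemma}\label{l.leaf}
Let $(s,F)\in\QQ$ and $u=i^{\pm1}$, with $u[s](n)$ undefined. Let $m\ne n$ be neutral and not a vertex of $s$. Adding the edge which makes $u(n)=m$ gives an extension of $(s,F)$.
\end{lemma}
\begin{proof}
A path with reduced label which uses the new edge has $m$ as an endpoint. So it contributes nothing to any code. If it is closed, then its first and last letters are inverse to each other, and its label is not cyclically reduced.
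\end{proof}

We refer to this operation as \emph{adding a leaf}. Call $(s,F)$ \emph{$J$-closed} if $u^{\pm1}[s](n)$ is defined whenever $n$ is an endpoint of an edge with label outside $J$, and $u$ is a subword over $J$ of a promised word that is not itself over $J$. By adding leaves with labels in $J$, we can extend any condition to a $J$-closed one. The next lemma follows the corresponding argument in \cite{FT}.

\begin{lemma}\label{l.closed}
If $b=(s,F)$ is $J$-closed and $(t,F')\le b\rest J$ in $\QQ_J$, then $(s\cup t,F\cup F')$ extends both $b$ and $(t,F')$.
\end{lemma}
\begin{proof}
If $w$ is a word over $J$, then $w[s\cup t]=w[t]$. Let $w$ be any other promised word, and consider a path labelled $w$ in $s\cup t$. Each maximal segment with labels in $J$ is adjacent to an edge of $s$ with label outside $J$, so it already lies in $s$. Thus $w[s\cup t]=w[s]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.groups}]
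(I) If the graphs of two conditions agree on the letters that both conditions mention, their union is a common extension. So $\QQ$ is Knaster by the $\Delta$-system lemma. Restriction to $J$ preserves the order, so Lemma~\ref{l.closed} shows that $\QQ_J$ is a complete suborder. Clearly $\bar x$ respects every member of $G$. If it respects $(s,F)$, then $(s,F)$ is compatible with every $(s',F')\in G$ such that $s'\supseteq s$, and hence belongs to $G$.

(II) Adding leaves shows that each $x_i$ is a permutation and that each nonempty word moves some point. Every $w\in W$ is conjugate to a cyclically reduced member of $W$, which can be added as a promise to any condition.

(III) If $\iota\in Y^w_k$ and $k\in w[\bar x]$, then by density the promise $(w,\iota)$ appears in $G$, so the set is finite. Otherwise this promise never appears in $G$. Given $(s,F)$ with $(w,\iota)\notin F$, choose a large $j\in A_\iota$ outside all $A_{\iota'}$ with $(w,\iota')\in F$. Add a path labelled $w$ from $3j+1$ to $3j+2$ through new neutral vertices. This creates no closed path with reduced label, and its only effect on codes is to put $j$ into the code of $w$. So we obtain an extension, and by density the set is infinite.

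(IV) Let $h\in N$ be a permutation. We identify words over $J\cap I_c$ with their values at $\bar x$, and we may assume that $h$ agrees only finitely often with each of them. Fix $i\in I_c\setminus J$. We show by a density argument in $N$ that $x_i$ agrees infinitely often with $h$.

By Lemma~\ref{l.closed}, the $J$-closed conditions $b$ with $b\rest J\in G$ form a dense subset of the quotient. Let $b=(s,F)$ be one of them, so that $s\cup\bar x\rest J$ respects $b$. Let $E$ consist of the empty word and the subwords over $J\cap I_c$ of promised words and their inverses. Choose an arbitrarily large $n$ such that for all $u,u'\in E$:
\begin{enumerate}[(i)]
\item $u(n)$ is neutral;
\item neither $u(n)$ nor $u(h(n))$ is a vertex of $s$;
\item $uu'(n)\ne h(n)$;
\item if $u$ is nonempty, then it fixes neither $n$ nor $h(n)$.
\end{enumerate}
Infinitely many $n$ satisfy (i), since any condition can be extended by growing leaves from a new neutral vertex. The other requirements exclude only finitely many $n$.

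Add to $s\cup\bar x\rest J$ an edge $e$ from $n$ to $h(n)$ with label $i$, and consider a path which uses $e$ and is labelled by a promised word. Suppose that it has at least two steps with labels outside $J$. Then a step along $e$ is joined to another such step by a segment with label $u\in E$. By (ii), the other step is also along $e$. By (iii) and (iv), $u$ is empty and the two steps cancel, which is impossible. So the label has the form $u'i^{\pm1}u$ with $u,u'\in E$. By (iii) the path is not closed, and by (i) it has a neutral endpoint. Thus the enlarged graph still respects $b$.

For a sufficiently strong $(t,F')\in G\cap\QQ_J$, the condition $(s\cup t\cup\{e\},F\cup F')$ is therefore a $J$-closed extension of $b$ with restriction $(t,F')$. It lies in the quotient and forces $x_i(n)=h(n)$.
\end{proof}

\section{The forcing construction}\label{s.construction}

Work in $L$, and let $C$, $C_0$ and $\theta$ be as in Theorem~\ref{t.main}. Put $\kappa=\min C$ and $\lambda=\max C$. Note that $\cf\lambda>\omega$. Here is an outline of the construction.
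\begin{enumerate}
\item We build a linear order $\Omega$ of size at most $\kappa$. Each point of $\Omega$ will carry generators of every group, followed by a Hechler real.
\item A forcing $\PP$, which adds no reals, attaches to each word an address and countably many certificates of non-stationarity. This gives $V_1=L[G_0]$.
\item The forcing $\QQ$ adds all the groups. This gives $V_2=V_1[G]$.
\item A forcing $\HH$ adds the Hechler reals. The final model is $V_3=V_2[H]$.
\end{enumerate}

\subsection{Building the template}

Call an uncountable regular cardinal $\sigma$ \emph{$\omega$-inaccessible} if $\rho^{\aleph_0}<\sigma$ for all $\rho<\sigma$. By GCH this fails only for successors of cardinals of countable cofinality. We use the following standard form of the $\Delta$-system lemma.

\begin{lemma}\label{l.thin}
Let $\sigma$ be $\omega$-inaccessible and let $\xi_\alpha(n)$ be ordinals, for $\alpha<\sigma$ and $n<\omega$. On some subset of $\sigma$ of size $\sigma$, each map $\alpha\mapsto\xi_\alpha(n)$ is constant or strictly increasing.
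\end{lemma}
\begin{proof}
Let $B_\alpha$ consist of the $\xi_\beta(n)$ with $\beta<\alpha$ and of one fixed ordinal above all the given ones. Let $u_\alpha(n)=\min(B_\alpha\setminus\xi_\alpha(n))$. If $\cf\alpha=\omega_1$, then $\ran u_\alpha\subseteq B_\beta$ for some $\beta<\alpha$. By Fodor's lemma and $\omega$-inaccessibility, there is a stationary set on which $u_\alpha$ has a constant value $u$ and $\{n:\xi_\alpha(n)=u(n)\}$ is constant. Let $\alpha<\alpha'$ be in this set, with $\xi_\alpha(n)<u(n)$. Since $\xi_\alpha(n)\in B_{\alpha'}$, the definition of $u_{\alpha'}(n)$ gives $\xi_\alpha(n)<\xi_{\alpha'}(n)$.
\end{proof}

\begin{lemma}\label{l.nu}
Suppose that $\kappa>\aleph_2$. There is a map $\nu$ from $\kappa$ to the regular cardinals in $(\aleph_2,\kappa]$ with the following property. For each cardinal $\mu\in[\aleph_2,\kappa)$ there is an $\omega$-inaccessible $\sigma\le\mu$ such that, given normal functions $f_n\colon\sigma\to\kappa$ for $n<\omega$, some $\delta<\sigma$ of cofinality $\omega_1$ satisfies $\nu(f_n(\delta))>\mu$ for all $n$.
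\end{lemma}
\begin{proof}
If $\kappa$ is regular, let $\nu$ be constantly $\kappa$ and $\sigma=\aleph_2$. Otherwise let $\chi=\max(\aleph_1,\cf\kappa)^+$. By Jensen's global square principle (see \cite{Devlin}), for the singular limit ordinals $\gamma$ there are clubs $E_\gamma\subseteq\gamma$ with $\otp E_\gamma<\gamma$, such that each limit point $\beta<\gamma$ of $E_\gamma$ is singular and satisfies $E_\beta=E_\gamma\cap\beta$. Define $j(\gamma)=\gamma$ for $\gamma<\chi$, $j(\gamma)=j(\otp E_\gamma)$ for singular limit $\gamma>\chi$, and $j(\gamma)=0$ otherwise.

For every normal function $f$ with domain $\chi$ we have $j(f(\delta))=\delta$ for club many $\delta$. This follows by induction on $\gamma=\sup\ran f$, the case $\gamma=\chi$ being clear. If $\gamma>\chi$, choose a normal cofinal $\bar f\colon\chi\to\otp E_\gamma$. For club many $\delta$, the ordinal $f(\delta)$ is a limit point of $E_\gamma$ above $\chi$ with $\otp(E_\gamma\cap f(\delta))=\bar f(\delta)$. Then $j(f(\delta))=j(\bar f(\delta))$, and the induction hypothesis applies to $\bar f$.

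Split $\{\delta<\chi:\cf\delta=\omega_1\}$ into $\cf\kappa$ stationary sets. This yields a map $\nu_0$ from $\chi$ to the regular cardinals in $(\chi,\kappa)$ which exceeds any given $\mu<\kappa$ on one of these sets. Let $\nu=\nu_0\circ j$. Take $\sigma=\aleph_2$ if $\mu<\chi$, and $\sigma=\chi$ otherwise.
\end{proof}

\begin{definition}
Let $\Omega$ be a linear order with a family of convex subsets, called \emph{blocks}. For $q\in\Omega$, let $\cI_q$ be the ideal generated by the singletons and the blocks which lie strictly below $q$. We call $\Omega$ a \emph{template} if there is no sequence $\la q_n:n<\omega\ra$ with $\{q_m:m>n\}\in\cI_{q_n}$ for all $n$.
\end{definition}

Let $X\subseteq\Omega$. A \emph{trace} on $X$ is the intersection of $X$ with a block. By convexity, for $q\in X$ the ideal $\cI_q\cap\mathcal P(X)$ is generated by the singletons and traces below $q$. Hence a subset of a template, equipped with any family of traces, is again a template.

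An initial segment of $X$ is \emph{filled} if it equals $\{q\in X:q<p\}$ for some $p\in\Omega\setminus X$. A \emph{similarity} is an order isomorphism $\pi\colon X\to X'$ between countable subsets of $\Omega$ which maps $\cI_q\cap\mathcal P(X)$ onto $\cI_{\pi q}\cap\mathcal P(X')$ for each $q\in X$, and maps the family of filled initial segments of $X$ onto that of $X'$.

\begin{prop}\label{p.template}
There is a template $\Omega$ of size at most $\kappa$ with the following two properties. First, it is the increasing union of proper initial segments $\Omega_\varepsilon$, $\varepsilon<\theta$, which are blocks. Second, for each cardinal $\mu\in[\theta,\kappa)$ there is an $\omega$-inaccessible $\sigma\le\mu$ such that, whenever $O\subseteq\Omega$, $|O|\le\mu$ and $e_\alpha\colon\omega\to O$ for $\alpha<\sigma$, there are an uncountable $U\subseteq\sigma$ and $e_*\colon\omega\to\Omega$ satisfying:
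\begin{enumerate}[\upshape(a)]
\item for each $n$, either $e_*(n)\notin O$, or $e_\alpha(n)=e_*(n)$ for all $\alpha\in U$;
\item if $T\subseteq O$ is countable, then $\mathrm{id}_T\cup\{(e_\alpha(n),e_*(n)):n<\omega\}$ is a similarity for all but countably many $\alpha\in U$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\theta=\kappa$, take $\Omega=\theta$ with the blocks $\Omega_\varepsilon=\varepsilon$. So assume $\aleph_2\le\theta<\kappa$, and take $\nu$ from Lemma~\ref{l.nu}.

\smallskip
\emph{The order.} A \emph{node} is a sequence $t=\la\xi_0,\pm\xi_1,\dots,\pm\xi_m\ra$ with $m<\omega$, $\xi_0<\theta$ and $0<\xi_{l+1}<\nu(\xi_l)$. We call $\xi_0$ its \emph{stage}. Order the signed ordinals in the natural way, and order the nodes lexicographically after padding them with zeros. By CH we can list as $\la\Theta_\xi:\xi<\omega_1\ra$ all templates on nonempty subsets of $\omega$ with countably many blocks. Obtain $\Omega$ by replacing each node $t$ with a copy of $\Theta_{\xi_m\bmod\omega_1}$, called the \emph{slot} of $t$. The blocks of $\Omega$ are the blocks of the slots, called \emph{inner blocks}, and the sets $\Omega_\varepsilon$ of points of stage less than $\varepsilon$, for $\varepsilon<\theta$.

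The \emph{cone} of $t$ is the union of the slots of the nodes extending $t$. It is convex, its cofinality and coinitiality are $\nu(\xi_m)$, and slots of every type $\Theta_\xi$ occur arbitrarily close to both of its ends.

Suppose that $\{q_m:m>n\}\in\cI_{q_n}$ for all $n$. The $q_n$ decrease, so we may assume that they have the same stage. Then they are covered by finitely many singletons and inner blocks, so almost all of them lie in one slot. This is impossible, as slots are templates. Hence $\Omega$ is a template.

\smallskip
\emph{Types.} Let $X\subseteq\Omega$ be countable. There are only countably many traces on $X$, since the sets $X\cap\Omega_\varepsilon$ form a well-ordered chain. There are also only countably many filled initial segments. To see this, let $Z$ be the set of initial segments of the nodes whose slots meet $X$. Only countably many points lie in slots of members of $Z$. The node of any other point $p$ leaves $Z$ at some $t\in Z$, with next entry $\pm\xi$. Then $\{q\in X:q<p\}$ is determined by $t$, the sign, and the set of ordinals below $\xi$ that occur in members of $Z$.

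The \emph{type} of a map $e$ from a subset of $\omega$ into $\Omega$ consists of the pullbacks under $e$ of the order, of the family of inner blocks, of the family of the $\Omega_\varepsilon$, and of the family of filled initial segments of $\ran e$. There are at most $\aleph_1$ types, and the type of $e$ determines the types of its restrictions.

\smallskip
\emph{The choice of $U$.} Given $\mu$, take $\sigma$ from Lemma~\ref{l.nu}. Let $O$ and the $e_\alpha$ be given. After thinning out and reindexing, all $e_\alpha$ have the same type. We may also assume, for each $n$, that the length and signs of the node of $e_\alpha(n)$ and the number of $e_\alpha(n)$ within its slot are independent of $\alpha$. By Lemma~\ref{l.thin}, we may assume that each ordinal entry of this node is constant or strictly increasing in $\alpha$.

If $e_\alpha(n)$ is constant, let $e_*(n)$ be its value. Otherwise its node begins with $t_n{}^\frown\la\pm\xi_\alpha(n)\ra$, where $t_n$ is constant, possibly empty, and $\xi_\alpha(n)$ is strictly increasing. Choose $\delta<\sigma$ of cofinality $\omega_1$ such that, for all these $n$, the ordinal $\gamma_n=\sup_{\alpha<\delta}(\xi_\alpha(n)+1)$ satisfies $\nu(\gamma_n)>\mu$. Let $U$ be cofinal in $\delta$, of order type $\omega_1$.

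Let $u_n=t_n{}^\frown\la\pm\gamma_n\ra$, with the same sign as above. This is a node, because $\gamma_n\le\xi_\delta(n)$. As $\alpha$ runs through $U$, the points $e_\alpha(n)$ approach one end of the cone of $u_n$ from outside. This end is a cut of $\Omega$. Its \emph{near side}, on which these points lie, has character $\omega_1$. Its \emph{far side}, on which the cone lies, has character greater than $\mu$. Distinct cones have distinct left ends and distinct right ends, so in view of these characters, distinct nodes $u_n$ give distinct cuts.

\smallskip
\emph{The choice of $e_*$.} For each of the countably many nodes $u$ obtained in this way, let $K_u=\{n:u_n=u\}$. All the characters are uncountable, so there are pairwise disjoint convex neighbourhoods $\Delta_u$ of the cuts, each a union of slots, whose far sides lie in the respective cones and miss $O$. If $u$ has length greater than $1$, we keep $\Delta_u$ within one stage.

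Take any $\alpha$, and add to $e_\alpha[K_u]$ one witnessing point for each of its filled initial segments. Equip the resulting countable set with the traces of the inner blocks and, if $u$ has length $1$, also with the traces of the $\Omega_\varepsilon$. Choose a slot $v_u$ isomorphic to this template in the far side of $\Delta_u$, with points of $\Delta_u$ above and below it. For $n\in K_u$, let $e_*(n)\in v_u$ correspond to $e_\alpha(n)$. Then (a) holds.

\smallskip
\emph{Verification of {\upshape(b)}.} We may assume that $T$ contains the constant values. Shrink the near side of each $\Delta_u$ so that it misses $T$ and remains a union of slots. If $u=\la\gamma\ra$, arrange that this near side is $\Omega_\gamma\setminus\Omega_{\beta_u}$ for some $\beta_u<\gamma$. For all but countably many $\alpha\in U$, each $e_\alpha[K_u]$ lies in $\Delta_u$, with points of $\Delta_u$ above and below it. Fix such an $\alpha$, and put $X=T\cup\ran e_\alpha$ and $X'=T\cup\ran e_*$. The map $\pi\colon X\to X'$ in (b) sends $X\cap\Delta_u=e_\alpha[K_u]$ to $X'\cap\Delta_u=e_*[K_u]$ and fixes all other points. So it is an order isomorphism.

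A point outside $T$ and outside all the $\Delta_u$ fills corresponding initial segments of $X$ and $X'$. Inside $\Delta_u$, the cuts at the two ends of $e_\alpha[K_u]$ and of $e_*[K_u]$ are all filled, and the remaining filled cuts correspond by the choice of $v_u$.

For the ideals, we check that a trace on $X$ below $q$ is mapped by $\pi$ into $\cI_{\pi q}$, and likewise for $\pi^{-1}$. There are three kinds of blocks.
\begin{itemize}
\item The block contains or misses each $\Delta_u$. Then its two traces correspond under $\pi$.
\item It is an inner block inside some $\Delta_u$. Its trace on $X$ is mapped to the trace of a block of $v_u$. Its trace on $X'$, if nonempty, is pulled back either to the trace of an inner block, or to a set $e_\alpha[K_u]\cap\Omega_\varepsilon$ with $u=\la\gamma\ra$ and $\beta_u<\varepsilon\le\gamma$. The latter set is a final segment of the trace $X\cap\Omega_\varepsilon$, so the two lie below the same points of $X$.
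\item It is $\Omega_\varepsilon$, where $\beta_u<\varepsilon\le\gamma$ for some $u=\la\gamma\ra$. Its trace on $X'$ is that of $\Omega_{\beta_u}$, which is a block of the first kind. Its trace on $X$ has the additional part $e_\alpha[K_u]\cap\Omega_\varepsilon$, which is mapped to the trace of a block of $v_u$.
\end{itemize}
So $\pi$ is a similarity.
\end{proof}

Fix such an $\Omega$, and fix a map $c\mapsto\kappa_c$ from $\lambda$ onto $C$ with $C_0\subseteq\{\kappa_c:c<\omega\}$. Our letters are
\[
I=\bigcup_{c<\lambda}I_c,\qquad I_c=\{c\}\times\Omega\times\kappa_c .
\]
The letter $i=(c,q,\zeta)$ has \emph{colour} $c(i)=c$ and \emph{position} $q(i)=q$. Let $I_{\le q}=\{i:q(i)\le q\}$. Note that $|I_c|=\kappa_c$.

\subsection{Preparing the ground model}\label{ss.preparing}

The canonical $\diamondsuit$-sequence of $L$ is $\Sigma_1$ over $L_{\omega_1}$. We use it to guess structures $(\omega_1;\preceq,R,R',k)$ with three binary relations and a pair $k\in\omega^2$. Suppose that the guess at a limit ordinal $\delta$ is $(\delta;\preceq,R,R',k)$, where $\preceq$ is a partial order in which every section $R_\xi$ is dense. Let $g_\delta$ be the $<_L$-least filter meeting all the $R_\xi$, and put
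\[
D_\delta=(\{\xi<\delta:g_\delta\cap R'_\xi\ne\emptyset\},k).
\]
In all other cases put $D_\delta=\emptyset$. The map $\delta\mapsto D_\delta$ is $\Sigma_1$ over $L_{\omega_1}$. For $a\subseteq\omega_1$, not necessarily constructible, let
\[
S(a,k)=\{\delta<\omega_1:D_\delta=(a\cap\delta,k)\}.
\]

\begin{definition}
A \emph{certificate} for $(a,k)$ of length $\gamma\le\omega_1$ is a function $y\colon\gamma\to\omega_1\setminus\omega$ such that $a\cap\xi\in L_{y(\xi)}$ for all $\xi<\gamma$, and no $\delta\le\gamma$ with $y[\delta]\subseteq\delta$ belongs to $S(a,k)$.
\end{definition}

A certificate of length $\omega_1$ shows that $S(a,k)$ is non-stationary and that all proper initial segments of $a$ are constructible.

For $w\in W$ of colour $c$, let $\PP_w$ consist of all $(\gamma,a,\la y_k:k\in\omega^2\ra)$ such that $\omega\le\gamma<\omega_1$, $a\subseteq\gamma$, $a\cap\omega=\{c\}\cap\omega$, and each $y_k$ is a certificate for $(a,k)$ of length $\gamma$. The order is end-extension. Any end-extension of $a$ to a larger countable height can be realized by a condition: extend the $y_k$ by one large constant value, so that no new closure points appear.

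Let $\PP$ be the countable support product of the $\PP_w$, and let $V_1=L[G_0]$ be the extension. It contains pairwise distinct nonempty \emph{addresses} $a_w\subseteq\omega_1$, and certificates $y_{w,k}$ of length $\omega_1$ for $(a_w,k)$. Deleting the single coordinate $y_{w,k}$ is a projection of $\PP$. Let $V_1^{w,k}$ be the corresponding intermediate model.

\begin{lemma}\label{l.prep}~
\begin{enumerate}[\upshape(a)]
\item $\PP$ is $\aleph_2$-cc and adds no countable sequences of ordinals.
\item In $V_1$, if $a\subseteq\omega_1$ is not an address, then every $S(a,k)$ is stationary.
\item $S(a_w,k)$ is stationary in $V_1^{w,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain condition follows from CH and the $\Delta$-system lemma. Let $\PP'$ be $\PP$, or $\PP$ with one coordinate deleted. Fix $k$. Suppose that $r\in\PP'$ forces $\dot a\subseteq\omega_1^L$, and forces $\dot a\ne\dot a_w$ for every $w$ such that the coordinate $y_{w,k}$ is present in $\PP'$. We shall find a countable elementary submodel $N$, containing any prescribed set, and an $N$-generic filter containing $r$, with a lower bound which forces $N\cap\omega_1\in S(\dot a,k)$. This proves (b) and (c), and the case $\dot a=\emptyset$ proves (a).

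Take a continuous $\in$-chain $\la N_\delta:\delta<\omega_1\ra$ of countable elementary submodels of a large $H_\vartheta$, containing the relevant objects. Identify the conditions below $r$ in its union with $\omega_1$, and let $\preceq$ be their order. Let the $R_\xi$ list the restrictions to these conditions of the dense open sets in the union. Let $R'_\xi$ consist of those which force $\xi\in\dot a$. For club many $\delta$ we have $N_\delta\cap\omega_1=\delta$, and the conditions and dense sets in $N_\delta$ are exactly those with index below $\delta$. Choose such a $\delta$ at which $(\omega_1;\preceq,R,R',k)$ is guessed.

Then $g_\delta$ generates an $N_\delta$-generic filter. It decides $\dot a\cap\delta$ to be a set $a$ with $D_\delta=(a,k)$. Its coordinatewise union has height $\delta$ at each $w\in N_\delta$. This union can fail to be a condition only if its address at some $w$ equals $a$ while the coordinate $y_{w,k}$ is present. By genericity and the assumption on $r$, that does not happen.
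\end{proof}

\subsection{Adding the groups and the dominating reals}\label{ss.adding}

Let $\Xi$ be the disjoint union of $\omega_1$ and $\omega^2\times\omega_1\times\omega^2$. Fix a family $\la A_\iota:\iota\in\Xi\ra$ as in Section~\ref{s.groups} which is $\Sigma_1$ over $L_{\omega_1}$. The usual almost disjoint family of $L$ will do. For each infinite $\gamma<\omega_1$, let $o_\gamma\subseteq\omega^2$ be the $<_L$-least well-order of $\omega$ of type $\gamma$. In $V_1$ put
\[
Y^w_k=a_w\cup\{(k,\xi,l):\xi<\omega_1,\ l\in o_{y_{w,k}(\xi)}\}.
\]
Force with the corresponding $\QQ$ to obtain $V_2=V_1[G]$, the permutations $\bar x$, and the groups $\cG_c$.

For $q\in\Omega$ let $M_q=L[\bar x\rest I_{\le q}]$. All subsets of $\Omega$ below are understood to be in $L$. A \emph{piece} of $X\subseteq\Omega$ is a set $Y\cup\{q\}\subseteq X$ with $Y\in\cI_q$. In this situation we write $Y\prec X$. The pieces of $X$ cover $X$ and are directed under inclusion. The relation $\prec$ is well-founded because $\Omega$ is a template.

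Hechler forcing $\DD$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. Here $(t,g)\le(s,f)$ if $t\supseteq s$, $g\ge f$ everywhere, and $t\ge f$ on $\dom t\setminus\dom s$. We call $s$ the \emph{stem}. By recursion on $\prec$, simultaneously with the next lemma, we define posets $\HH_X$ of finite functions with domain contained in $X$.
\begin{itemize}
\item $\HH_\emptyset=\{\emptyset\}$.
\item If $Y\in\cI_q$, then $\HH_{Y\cup\{q\}}$ is the iteration $\HH_Y*\dot\DD$ \emph{as computed in $M_q$}. Its conditions are the $p\in\HH_Y$ and the functions $p\cup\{(q,(s,\dot f))\}$, where $p\in\HH_Y$, $s\in\omega^{<\omega}$, and $\dot f\in M_q$ is a nice $\HH_Y$-name for an element of $\omega^\omega$.
\item In general, $\HH_X$ is the union of the $\HH_P$ over all pieces $P$ of $X$.
\end{itemize}
The definition of $\HH_X$ uses only those $x_i$ with $i\in I_{\le q}$ for some $q\in X$. In particular, $\HH_Y\in M_q$ in the second clause.

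A \emph{reduction} of $p$ to a suborder is an element of the suborder all of whose extensions there are compatible with $p$. The following is a version of the completeness lemma for templates \cite{Shelah,Brendle}.

\begin{lemma}\label{l.complete}
Let $Z,Z'\subseteq X\subseteq\Omega$.
\begin{enumerate}[\upshape(a)]
\item If $Z\subseteq Z'$, then $\HH_Z$ is a complete suborder of $\HH_{Z'}$.
\item If $p\in\HH_Z$ and $p'\in\HH_{Z'}$ have a common reduction to $\HH_{Z\cap Z'}$, then they are compatible in $\HH_X$.
\item Conditions of $\HH_X$ with the same stems on their common domain are compatible. Hence $\HH_X$ is Knaster.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the lemma for all $Y\prec X$.

\emph{First we prove it for a piece $Y\cup\{q\}$ of $X$}, working in $M_q$. Part (c) is immediate. Part (a) holds because, if $\mathbb A$ is a complete suborder of $\mathbb B$, then $\mathbb A*\dot\DD$ is a complete suborder of $\mathbb B*\dot\DD$ \cite{JS}. For (b), put $Z_0=Z\cap Z'$. It suffices to show that
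\begin{equation}\tag{$*$}
\text{each $p\in\HH_Z$ has a reduction to $\HH_{Z'}$ which lies in $\HH_{Z_0}$.}
\end{equation}
Indeed, let $r$ be a common reduction of $p$ and $p'$. Apply $(*)$ to a common extension of $p$ and $r$, obtaining $p_0$. Then $p_0$ is compatible with $r$, hence with $p'$, and any common extension of $p_0$ and $p'$ in $\HH_{Z'}$ is compatible with $p$.

To prove $(*)$, let $r$ be a reduction of $p\rest Y$ to $\HH_{Z_0\cap Y}$. If $q\notin Z_0\cap\dom p$, then $r$ works, by (b) for $Y$. Otherwise let $p(q)=(s,\dot f)$. In the extension by $\HH_{Z_0\cap Y}$ below $r$, choose a decreasing sequence of conditions $p^n\le p\rest Y$ in the quotient of $\HH_{Z\cap Y}$, and a function $f_0$, such that $p^n\Vdash\dot f\rest n=f_0\rest n$. Let $p_0=r\cup\{(q,(s,\dot f_0))\}$.

Suppose that $p'\le p_0$ in $\HH_{Z'}$, with $p'(q)=(t,\dot g)$. Take a reduction of $p'\rest Y$ to $\HH_{Z_0\cap Y}$ which extends $r$ and decides $\dot f_0\rest|t|$ and $\dot p^{|t|}$, the latter as $p^*$. It is also a reduction of $p^*$. By (b) for $Y$, the conditions $p^*$ and $p'\rest Y$ have a common extension, and this forces $t\ge\dot f$ on $\dom t\setminus\dom s$. Appending $(t,\max(\dot f,\dot g))$ at $q$ gives a common extension of $p$ and $p'$.

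\emph{Now we prove it for $X$.} For $Z\subseteq X$, the poset $\HH_Z$ is the directed union of the $\HH_{Z\cap P}$ over the pieces $P$ of $X$. So the inclusions preserve order and incompatibility, and (b) and (c) follow from the case of pieces. For (a), let $p\in\HH_{Z'\cap P}$, and let $r$ be a reduction of $p$ to $\HH_{Z\cap P}$. Suppose that $r'\le r$ in $\HH_{Z\cap P'}$, where $P'\supseteq P$ is a piece. A reduction of $r'$ to $\HH_{Z\cap P}$ below $r$ is a common reduction of $r'$ and $p$. So $r'$ and $p$ are compatible, by (b) for the subsets $Z\cap P'$ and $Z'\cap P$ of $P'$.
\end{proof}

Let $\HH=\HH_\Omega$, and note that $\HH\in L[\bar x]$. Let $V_3=V_2[H]$ be the extension, and let $\bar d=\la d_q:q\in\Omega\ra$ be the generic reals.

A \emph{term} is a Borel function of countably many of the variables $x_i$ and $d_q$, with a code in $L$. \emph{Borel statements} are defined in the same way. A countable set $A\subseteq I$ in $L$ \emph{supports} a term or statement if only the variables $x_i$ and $d_{q(i)}$ with $i\in A$ occur in it. It supports $r\in\PP$ if the domain of $r$ consists of words over $A$.

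\begin{lemma}\label{l.model}~
\begin{enumerate}[\upshape(a)]
\item In $V_1$, each $\QQ*\dot\HH$-name for a real is forced to equal $\tau(\bar x,\bar d)$ for a single term $\tau$. The reals of $M_q$ are exactly the values of terms in $\bar x\rest I_{\le q}$.
\item $V_3$ has the same cofinalities as $L$, and satisfies $\mathfrak c=\lambda$ and $\mathfrak b=\mathfrak d=\theta$. Moreover, $\omega^\omega\cap L[z]$ is bounded for each real $z\in V_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sequence $\bar x$ determines $G$ by Proposition~\ref{p.groups}(I). By induction on $\prec$, the pair $(\bar x,\bar d)$ determines $H$. The Boolean values of Borel statements coded in $V_1$ form a $\sigma$-subalgebra of the completion of $\QQ*\dot\HH$. It is complete by the ccc, and it determines the generic filter, so it is the whole algebra. The codes lie in $L$ by Lemma~\ref{l.prep}(a). The same argument applies to $\QQ_{I_{\le q}}$, and the extension of $V_1$ by this poset contains $M_q$.

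(b) Cofinalities are preserved by Lemma~\ref{l.prep}(a) and the ccc. There are $\lambda^{\aleph_0}=\lambda$ terms and the $x_i$ are distinct, so $\mathfrak c=\lambda$. The positions of any support lie in some $\Omega_\varepsilon$. For $q\notin\Omega_\varepsilon$, the values of all terms with such a support lie in $M_q[H\cap\HH_{\Omega_\varepsilon}]$, and $d_q$ dominates the reals of this model. So each $\omega^\omega\cap L[z]$ is bounded, and $\omega^\omega$ is an increasing union of $\theta$ bounded sets.
\end{proof}

\section{Maximality and definability of the groups}\label{s.definability}

We work in $V_3$.

\begin{lemma}\label{l.maximal}
Each $\cG_c$ is an MCG of size $\kappa_c$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p.groups}(II), only maximality needs proof. Let $h$ be a permutation. Choose $\varepsilon$ such that $h$ is the value of a term supported within $J=\{i:q(i)\in\Omega_\varepsilon\}$. Then $h$ belongs to $N=V_1[G\cap\QQ_J][H\cap\HH_{\Omega_\varepsilon}]$. Since $\HH_{\Omega_\varepsilon}\in V_1[G\cap\QQ_J]$, the product lemma shows that $G$ is generic for the quotient over $N$. By Proposition~\ref{p.groups}(IV), $g^{-1}h$ has infinitely many fixed points for some $g\in\cG_c$. If $\la\cG_c,h\ra$ is cofinitary, it follows that $h=g$.
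\end{proof}

From an arbitrary permutation $g$ we decode
\begin{align*}
a(g)&=\{\xi<\omega_1:\cd(g)\cap A_\xi\text{ is finite}\},\\
o_{k,\xi}(g)&=\{l\in\omega^2:\cd(g)\cap A_{(k,\xi,l)}\text{ is finite}\}.
\end{align*}
Call $g$ \emph{certified} if, for every pair $k$ in the graph of $g$, all the $o_{k,\xi}(g)$ are well-orders of $\omega$ and the map $\xi\mapsto\otp o_{k,\xi}(g)$ is a certificate of length $\omega_1$ for $(a(g),k)$.

\begin{lemma}\label{l.certified}
A permutation $g$ is certified if and only if $g=w[\bar x]$ for some $w\in W$. In that case $a(g)=a_w$.
\end{lemma}
\begin{proof}
If $g=w[\bar x]$, then Proposition~\ref{p.groups}(III) gives $a(g)=a_w$, and $o_{k,\xi}(g)=o_{y_{w,k}(\xi)}$ for $k\in g$. So $g$ is certified.

Conversely, let $g$ be certified and put $a=a(g)$. All proper initial segments of $a$ are in $L$. Recall that a Knaster forcing adds no new subset $\dot a$ of $\omega_1$ whose proper initial segments are old. Otherwise, for each $\alpha<\omega_1$, we could choose $p^0_\alpha$ and $p^1_\alpha$ which decide $\dot a\cap\alpha$ in the same way and some longer segment $\dot a\cap\beta_\alpha$ in different ways. By the Knaster property there would be $\alpha$ and $\alpha'>\beta_\alpha$ with $p^j_\alpha$ and $p^j_{\alpha'}$ compatible for both $j$, which is absurd. Applying this to $\HH$ and then to $\QQ$, we get $a\in V_1$.

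For $k\in g$, the set $S(a,k)$ is non-stationary in $V_3$, and hence in $V_1$ by the ccc. By Lemma~\ref{l.prep}(b), $a=a_w$ for some $w\in W$.

Suppose that $g\ne w[\bar x]$, and pick $k=(n,m)\in g\setminus w[\bar x]$. Take $b=(s,F)\in G$ with $w[s](n)$ defined. The definition of $\QQ$ below $b$ does not use $Y^w_k$. So this poset belongs to $V_1^{w,k}$, and it is ccc there. The resulting extension $V_1^{w,k}[\bar x]$ contains $\HH$, so $V_1^{w,k}[\bar x][H]$ is a ccc extension of $V_1^{w,k}$. By Lemma~\ref{l.prep}(c), $S(a_w,k)$ is stationary in this model. But the model contains $g$, by Lemma~\ref{l.model}(a), and therefore contains a certificate of length $\omega_1$ for $(a_w,k)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l.definable}
Each $\cG_c$ is $\mathbf\Pi^1_2$, and it is $\Pi^1_2$ if $c<\omega$.
\end{lemma}
\begin{proof}
A permutation $g$ fails to be certified exactly if, for some $k\in g$ and some countable $\gamma$, the relations $o_{k,\xi}(g)$ with $\xi<\gamma$ do not code a certificate of length $\gamma$ for $(a(g)\cap\gamma,k)$. We have $\omega_1=\omega_1^L$, and the maps $\iota\mapsto A_\iota$ and $\delta\mapsto D_\delta$ are $\Sigma_1$ over $L_{\omega_1}$. So this condition is $\Sigma_1$ over the hereditarily countable sets, that is, $\Sigma^1_2$. By Lemma~\ref{l.certified}, the set $\mathcal U=\bigcup_c\cG_c$ is $\Pi^1_2$.

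For $c<\omega$, the way in which addresses begin gives
\[
\cG_c=\{\mathrm{id}\}\cup\{g\in\mathcal U:c\in a(g)\},
\]
which is $\Pi^1_2$. For arbitrary $c$, fix $g_0\in\cG_c\setminus\{\mathrm{id}\}$. The $x_i$ are free generators, so $\cG_c=\{g\in\mathcal U:gg_0\in\mathcal U\}$.
\end{proof}

\section{Computing the spectrum}\label{s.spectrum}

We work in $L$ again. For $r\in\PP$, we write $r\Vdash\varphi$ if $r$, followed by the trivial condition of $\dot\QQ*\dot\HH$, forces $\varphi$.

A bijection $\pi\colon A\to A'$ between countable sets of letters is \emph{faithful} if
\begin{itemize}
\item $q(i)\mapsto q(\pi i)$ is well defined and is a similarity, and
\item $c(i)\mapsto c(\pi i)$ is well defined and extends to a permutation of $\lambda$ fixing $\omega$ pointwise.
\end{itemize}
We denote these two maps by $\pi$ as well. By renaming, $\pi$ acts on the conditions of $\PP$, the terms and the Borel statements which are supported by $A$. A faithful map may move a colour to a colour of a different size.

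\begin{lemma}\label{l.invariance}
Let $\pi\colon A\to A'$ be faithful, and let $A$ support $r\in\PP$ and a Borel statement $\varphi$. Then $r\Vdash\varphi$ if and only if $\pi r\Vdash\pi\varphi$.
\end{lemma}
\begin{proof}
Let $X$ and $X'$ be the sets of positions of $A$ and $A'$. By Lemma~\ref{l.complete}(a) and Borel absoluteness, we may replace $\HH$ by $\HH_X$ in the first assertion and by $\HH_{X'}$ in the second.

Partition $I$ into cells according to the colour $c(i)$ and the initial segment $\{q\in X:q<q(i)\}$. Partition it a second time using $X'$. The initial segments of $X$ which occur are the filled ones and those determined by points of $X$. Since $\pi$ is a similarity on positions, it matches the nonempty cells of the two partitions. All these cells are uncountable.

Force over $L$ with the countable partial injections of $I$ which extend $\pi$ and send each cell into the matching cell. We obtain a permutation $\hat\pi$ of $I$ which permutes the colours, fixes the finite colours, and maps $I_{\le q}$ onto $I_{\le\pi q}$ for each $q\in X$. The restrictions of $\hat\pi$ and $\hat\pi^{-1}$ to countable sets from $L$ belong to $L$. So $\hat\pi$ induces an automorphism of the poset $\PP$ of $L$.

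Let $G_0*G*H_X$ be generic over $L[\hat\pi]$, with $r\in G_0$. Then $G_0'=\hat\pi G_0$ is $\PP$-generic over $L$ and contains $\pi r$. Moreover, $\hat\pi$ maps the poset $\QQ$ defined from $G_0$ onto the one defined from $G_0'$. This gives a generic filter $G'$ over $L[G'_0]$ with $x'_{\hat\pi i}=x_i$.

By Lemma~\ref{l.model}(a), the models $M_q$ and $M'_{\pi q}=L[\bar x'\rest I_{\le\pi q}]$ have the same reals, for each $q\in X$. As $X$ is countable and the iterations are ccc, the names used at $q$ in $\HH_X$ are coded by reals of $M_q$. As $\pi$ preserves the ideals, induction on $\prec$ shows that it maps $\HH_X$ isomorphically onto the poset $\HH_{X'}$ defined from $\bar x'$. This gives a generic filter with $d'_{\pi q}=d_q$.

Now $\varphi$ holds of $(\bar x,\bar d)$ if and only if $\pi\varphi$ holds of $(\bar x',\bar d')$. The first generic could be chosen through any condition below $r$, so $\pi r\Vdash\pi\varphi$ implies $r\Vdash\varphi$. The converse follows by symmetry.
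\end{proof}

\begin{lemma}\label{l.exclude}
If $\theta\le\mu<\lambda$ and $\mu\notin C$, then $V_3$ has no MCG of size $\mu$.
\end{lemma}
\begin{proof}
We first choose an $\omega$-inaccessible $\sigma\le\mu$ with $C\cap[\sigma,\mu]=\emptyset$. If $\mu<\kappa$, take it from Proposition~\ref{p.template}. If $\mu>\kappa$, let $\rho=\sup(C\cap\mu)$. When $\rho\notin C$, admissibility makes $\rho$ a regular limit cardinal, and we take $\sigma=\rho$. When $\rho\in C$, we have $\rho^+\le\mu$ and $\rho^+\notin C$. Then $\cf\rho>\omega$, and we take $\sigma=\rho^+$. In both of these cases $\sigma>\kappa$.

Suppose that a condition with first coordinate $r^0\in\PP$ forces that $\la\dot h_\eta:\eta<\mu\ra$ enumerates an MCG without repetitions. Cofinitary groups of size $\mu$ exist in every extension under consideration. So, by mixing names, we may assume that the trivial condition forces this sequence to enumerate a cofinitary group without repetitions. We shall find $r_*\le r^0$ which forces that the group is not maximal.

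\smallskip
\emph{Thinning out.} By Lemma~\ref{l.model}(a), for each $\eta$ there is a maximal antichain $\mathcal A_\eta\subseteq\PP$ each of whose members forces $\dot h_\eta$ to be the value of a specific term. For $\alpha<\sigma$, choose $r_\alpha\le r^0$ and a term $\tau_\alpha$ with $r_\alpha\Vdash\dot h_\alpha=\tau_\alpha(\bar x,\bar d)$. Enumerate a support of $r_\alpha$ and $\tau_\alpha$ injectively as
\[
i_\alpha(n)=(c_\alpha(n),e_\alpha(n),\zeta_\alpha(n)),\qquad n<\omega.
\]
By the $\aleph_2$-cc, there is a set of $\mu$ letters which includes these supports, as well as supports for all members of the $\mathcal A_\eta$ and their terms. Call these letters, their colours and their positions \emph{old}.

Using CH and Lemma~\ref{l.thin}, thin out to $\sigma$ many indices so that:
\begin{itemize}
\item the map $i_\alpha(n)\mapsto i_\beta(n)$ carries $(r_\alpha,\tau_\alpha)$ to $(r_\beta,\tau_\beta)$, preserves equality and inequality of colours, and fixes the letters of $r^0$;
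\item each of $c_\alpha(n)$ and $\zeta_\alpha(n)$ is constant or strictly increasing in $\alpha$, and the non-constant colours are infinite ordinals.
\end{itemize}
Next we obtain $U$ and $e_*$ satisfying (a) and (b) of Proposition~\ref{p.template}, with $O$ the set of old positions. If $\mu<\kappa$, the proposition provides them. If $\mu>\kappa$, then $|\Omega|^{\aleph_0}<\sigma$, so $e_\alpha$ has a constant value $e_*$ on an uncountable set $U$.

\smallskip
\emph{The new name.} If $c_\alpha(n)$ is constant, let $c_*(n)$ be its value. For the other $n$, choose colours $c_*(n)\ge\omega$ which are not old, with the same pattern of equalities as the $c_\alpha(n)$. This is possible because $\mu<\lambda$.

If $i_\alpha(n)$ is constant on $U$, let $i_*(n)$ be its value. For the other $n$, choose distinct letters $i_*(n)$ of colour $c_*(n)$ and position $e_*(n)$ which are not old. This is clearly possible unless both the colour and the position are old. In that case both are constant, so $\zeta_\alpha(n)$ takes $\sigma$ values. Then $\kappa_{c_*(n)}\ge\sigma$, hence $\kappa_{c_*(n)}>\mu$, and again there is room.

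Let $(r_*,\tau_*)$ be the common image of the $(r_\alpha,\tau_\alpha)$ under $i_\alpha(n)\mapsto i_*(n)$. Then $r_*\le r^0$. For every countable set $T$ of old letters, the map
\[
\pi_\alpha=\mathrm{id}_T\cup\{(i_\alpha(n),i_*(n)):n<\omega\}
\]
is faithful for all but countably many $\alpha\in U$. For positions this is clause (b). For letters and colours it holds because each non-constant coordinate avoids a given countable set for all but countably many $\alpha\in U$.

\smallskip
\emph{The new name extends the group.} Fix $\eta_1,\dots,\eta_m<\mu$ and a group word $v$ in $m+1$ variables. Let $\psi(z,z_1,\dots,z_m)$ say that $z$ is a permutation different from all the $z_j$, and that $v(z,z_1,\dots,z_m)$ is the identity or has finitely many fixed points. It suffices to show that $r_*\Vdash\psi(\tau_*,\dot h_{\eta_1},\dots,\dot h_{\eta_m})$.

Let $r^j\in\mathcal A_{\eta_j}$, for $1\le j\le m$, be jointly compatible with $r_*$, and let $\tau^j$ be their terms. Let $r'$ be the greatest lower bound of $r_*,r^1,\dots,r^m$, which is formed coordinatewise. Such conditions $r'$ are predense below $r_*$. Let $T$ be a countable set of old letters supporting all the $r^j$ and $\tau^j$, and choose $\alpha\in U\setminus\{\eta_1,\dots,\eta_m\}$ with $\pi_\alpha$ faithful. The condition $\pi_\alpha^{-1}r'$ extends $r_\alpha,r^1,\dots,r^m$, so it forces $\psi(\tau_\alpha,\tau^1,\dots,\tau^m)$. By Lemma~\ref{l.invariance}, $r'$ forces $\psi(\tau_*,\tau^1,\dots,\tau^m)$, as required.
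\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.model}, the extension $V_3$ preserves cofinalities and satisfies $\mathfrak c=\lambda$ and $\mathfrak b=\mathfrak d=\theta$. Lemmas~\ref{l.maximal} and~\ref{l.definable} give (2), and in particular $C\subseteq\spec$. The reverse inclusion follows from $\mathfrak b\le\mathfrak a_g$ and Lemma~\ref{l.exclude}.

By the Mansfield--Solovay theorem, a $\Sigma^1_2(z)$ set of size less than $\mathfrak c$ is contained in $L[z]$. It is therefore bounded, by Lemma~\ref{l.model}(b), and so it is not an MCG by \cite{K}. This proves (3). Thus the groups $\cG_c$ are good projective witnesses to the values below $\mathfrak c$, and the Borel group of \cite{HS} is one for $\mathfrak c$.
\end{proof}

\section{Keeping a co-analytic witness}\label{s.coanalytic}

We now prove Theorem~\ref{t.coanalytic}. Here $\kappa=\theta=\aleph_1$, and we stop the construction at $V_2$. With $\HH$ and $\bar d$ omitted, the arguments above show that $V_2$ preserves cofinalities and satisfies (1) and (2).

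Let $\cG^*\in L$ be the $\Pi^1_1$ MCG of \cite{FST}. We choose the sets $A_\iota$ so that $\cG^*$ stays maximal. Since $\cG^*$ is Cohen-indestructible, $L_{\omega_1}$ satisfies the following sentence.
\begin{itemize}
\item[$(\dagger)$] For each countable poset $P$ and each nice $P$-name $\dot h$ for a permutation, there is a countable $E\subseteq\cG^*$ such that $P$ forces ``$\dot h\in E$, or $\la E,\dot h\ra$ is not cofinitary''.
\end{itemize}

Say that the indices $\xi$ and $(k,\xi,l)$ in $\Xi$ have \emph{level} $\xi$. By recursion on $\xi<\omega_1$, let $N_\xi$ be the least $L_\beta$ which satisfies $\mathsf{ZFC}^-$, $(\dagger)$ and ``every set is countable'', and which contains $\xi$, $D_\xi$ and the construction so far. Let the $A_\iota$ of level $\xi$ form the $<_L$-least sequence that is Cohen generic over $N_\xi$. This family is $\Sigma_1$ over $L_{\omega_1}$. By the product lemma, any finitely many $A_\iota$ of levels at least $\delta$ are mutually Cohen generic over $N_\delta$. In particular, the family meets the requirements of Section~\ref{ss.adding}.

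\begin{lemma}
With this choice, $\cG^*$ is maximal in $V_2$.
\end{lemma}
\begin{proof}
Let $(r,\check b)\in\PP*\dot\QQ$, and let $\dot h$ name a permutation. We may assume that $r$ decides a nice $\QQ$-name for $\dot h$. Take a countable $N\prec L_\vartheta$, for a large regular $\vartheta$, which contains all these objects. Let $\delta=N\cap\omega_1$. The collapse of $N$ is a level of $L$ in which $\delta$ is uncountable, so it belongs to $N_\delta$. We identify the elements of $N$ with their collapses.

Inside $N_\delta$, build an $N$-generic filter on $\PP\cap N$ which contains $r$ and makes every address differ from the first component of $D_\delta$, if there is one. Its union is a condition $r'\le r$. Suppose that $r'\in G_0$, and work in $V_1$. The collapse of $N[G_0]$ belongs to $N_\delta$. Hence so does the countable poset $P=\QQ\cap N$, and $\dot h$ is a $P$-name for a permutation in $N_\delta$. By $(\dagger)$ in $N_\delta$ and $\Pi^1_1$ absoluteness, it suffices to show that $G\cap P$ is $P$-generic over $N_\delta$. It is a filter, since the union of two members of $G$ is in $G$. So let $D\in N_\delta$ be dense in $P$. We show that $D$ is predense in $\QQ$.

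By Lemma~\ref{l.closed}, we need only consider a condition $(s,F)\in\QQ_{I\cap N}$. Let $F_1\subseteq F$ consist of the promises $(w,\iota)$ with $\iota$ of level at least $\delta$, so that $(s,F\setminus F_1)\in P$. The tuple of sets $A_\iota$ mentioned in $F_1$ is Cohen generic over $N_\delta$.

Consider a Cohen condition which determines these sets below some $l\in\omega$. By adding leaves, extend $(s,F\setminus F_1)$ within $P$ so that $w(3j+1)$ is defined for all $j<l$ and all $w$ mentioned in $F_1$. This changes no code. Extend further to some $(s',F')\in D$. For these $w$, all elements of $\cd(w[s'])\setminus\cd(w[s])$ are at least $l$, so the Cohen condition can be extended to keep them out of all the sets $A_\iota$ in question.

By genericity there is such an $(s',F')\in D$ for the actual sets $A_\iota$. Then $(s',F\cup F')$ extends both $(s,F)$ and $(s',F')$.
\end{proof}

By Shoenfield absoluteness, the $\Pi^1_1$ definition of $\cG^*$ defines in $V_2$ a cofinitary group containing $\cG^*$. By maximality, this group is $\cG^*$ itself, which has size $\aleph_1$. This proves Theorem~\ref{t.coanalytic}.

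\section{Questions}\label{s.questions}

\begin{enumerate}
\item Does Theorem~\ref{t.main} hold without the requirement that $C$ contain the successors of its members of countable cofinality? We used it only to choose $\sigma$ in Lemma~\ref{l.exclude}. For mad families, with no demand on definability, the necessity of this requirement is a question of Raghavan; see \cite{ShSp} and its recent discussion in \cite{Sch}.
\item Can the extensions in Theorems~\ref{t.main} and~\ref{t.coanalytic} be obtained by ccc forcing?
\item Can one prescribe different spectra for MCGs and for mad families, with good projective witnesses to all values of both?
\end{enumerate}

\end{document}
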